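\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbf d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Convergence of the Pinkall--Polthier iteration]{Convergence of the Pinkall--Polthier iteration for Plateau's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plateau's problem asks for a minimal surface with prescribed boundary curves. The method of Pinkall and Polthier looks for one by repeatedly replacing a surface with the harmonic map of its induced metric. We prove that the whole sequence produced by the undiscretized method converges to a single minimal surface, with finite length in the space of varifolds and at a polynomial rate. For discs spanning a real-analytic Jordan curve this holds from every initial surface, and for other topological types it holds from every initial surface below the Douglas level. Smooth curves on the boundary of their convex hull are covered as well. The limit may be degenerate, non-isolated or branched. We also obtain a H\"older stability estimate for surfaces of least area. The main tool is a \L ojasiewicz inequality in which energy minus area takes the place of the squared gradient, and which remains valid at boundary branch points.
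\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}
Let $\Gamma\subset\R^n$, $n\geq2$, be the union of disjoint smooth embedded closed curves $\Gamma_1,\dots,\Gamma_l$, and let $\Sigma$ be a compact connected oriented surface whose boundary $S$ consists of $l$ circles. Smooth always means $C^\infty$. We denote by $\mathcal C$ the set of continuous maps $u\in H^1(\Sigma,\R^n)$ such that $u|_S$ is a uniform limit of homeomorphisms from $S$ onto $\Gamma$. For $u\in\mathcal C$ and a smooth metric $g$ on $\Sigma$, the area, the energy and the conformal defect are
$$A(u):=\int_\Sigma|u_x\wedge u_t|\,dxdt,\qquad D(u,g):=\frac12\int_\Sigma|\nabla u|_g^2\,d\mathrm{vol}_g,$$
$$\delta(u,g):=D(u,g)-A(u),$$
where $(x,t)$ are local coordinates. The defect is nonnegative, and it vanishes exactly when $u$ is weakly conformal. We call $(u,g)$ a \emph{harmonic pair} if $u\in\mathcal C$ and $\Delta_gu=0$, and a \emph{minimal surface} if in addition $\delta(u,g)=0$. Two pairs are \emph{equivalent} if they differ by an orientation preserving diffeomorphism of $\Sigma$ and a conformal change of the metric. A minimal surface is smooth up to $S$, and in conformal coordinates it continues analytically across every circle that is mapped to a real-analytic curve (see \cite{Hi,Lw} and \cite[Chapter 2]{DHT}). The zeros of $\nabla u$ are its branch points.

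Surfaces are compared independently of their parametrizations by means of oriented varifolds. For a bounded continuous function $f$ on the product of $\R^n$ and the unit sphere of $\bigwedge^2\R^n$ we put, in oriented coordinates,
$$V_u(f):=\int_\Sigma f\Big(u,\frac{u_x\wedge u_t}{|u_x\wedge u_t|}\Big)|u_x\wedge u_t|\,dxdt,$$
and we use the distance
$$\dd(V,V'):=\sup\{|V(f)-V'(f)|:|f|\leq1,\ \mathrm{Lip}\,f\leq1\}.$$
Convergence for $\dd$ implies convergence of the areas and weak convergence of the associated currents.

A widely used method for computing minimal surfaces is due to Pinkall and Polthier \cite{PP}. Formally it is Dziuk's scheme for the mean curvature flow \cite{Dz} with an infinite time step. Given a surface $u_k$, one equips $\Sigma$ with the induced metric and solves a linear Dirichlet problem:
\begin{equation}\label{PP}
g_{k+1}:=du_k\cdot du_k,\qquad\Delta_{g_{k+1}}u_{k+1}=0,\qquad u_{k+1}|_S=u_k|_S.
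\end{equation}
Thus $D(u,g)$ is minimized alternately in $g$ and in $u$. A harmonic map need not be an immersion, so the first half of the step may have to be regularized. The following definition allows for this, and also for a change of parametrization at each step.

\begin{dfn}\label{seq}
A sequence $\{(u_k,g_k)\}_{k\geq0}$ of harmonic pairs is a PP sequence if there are $\lambda\in[0,1)$ and maps $w_k\in\mathcal C$ such that for all $k$
$$V_{w_k}=V_{u_k},\qquad\delta(w_k,g_{k+1})\leq\lambda\,\delta(u_k,g_k),\qquad u_{k+1}|_S=w_k|_S.$$
\end{dfn}

The iteration \eqref{PP} is the case $w_k=u_k$, $\lambda=0$. If $u_0$ is smooth and $\lambda>0$, the sequence can always be continued: when $u_k$ fails to be an immersion, one adds a small multiple of $g_k$ to the induced metric (Lemma \ref{exist}).

Little has been proved about the convergence of this method. Its two operations, almost conformal reparametrization and harmonic replacement, already occur in Rad\'o's solution of Plateau's problem \cite{Ra}, where they are applied once to each member of a given minimizing sequence. On a fixed triangulation, Pinkall and Polthier \cite{PP} obtain a subsequence converging to a discrete minimal surface, provided that no triangle degenerates. Dziuk and Hutchinson \cite{DH} prove error estimates for a finite element approximation of nondegenerate minimal discs; these concern the refinement of the mesh and not the convergence of an iteration. To our knowledge it has remained open whether the iteration \eqref{PP} converges. Compactness alone cannot decide this, since even a union of circles can bound a continuum of minimal surfaces \cite{Mo}, along which the sequence might drift.

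We answer the question under the following condition on the boundary.
\begin{itemize}
\item[(B)] For each $i$, either $\Gamma_i$ is real-analytic, or no minimal surface has a branch point on the circle that it maps to $\Gamma_i$.
\end{itemize}
The second alternative holds whenever $\Gamma_i$ lies on the relative boundary of the convex hull of $\Gamma$, by Hopf's lemma applied to a supporting affine function. We put $a:=\inf_{\mathcal C}A$ and denote by $a^*$ the Douglas level. This is the infimum of the areas of $H^1$ maps satisfying the same boundary condition on compact orientable surfaces of lower type, namely connected surfaces of smaller genus, and surfaces of the same total genus with two components, both having boundary. For the disc $a^*=\infty$. Our main results are the next two theorems.

\begin{thm}\label{main}
Assume (B) and let $\bar a<a^*$. There is $\theta\in(0,1/2)$ such that for every PP sequence with $D(u_0,g_0)\leq\bar a$ there exists a minimal surface $(u_\infty,g_\infty)$ with the following properties.

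(1) We have
$$\sum_{k=0}^\infty\dd(V_{u_k},V_{u_{k+1}})<\infty,\qquad\dd(V_{u_k},V_{u_\infty})=O\big(k^{-\theta/(1-2\theta)}\big).$$

(2) The sets $u_k(\Sigma)$ converge to $u_\infty(\Sigma)$ in the Hausdorff distance.

(3) After passing to equivalent pairs, every subsequence has a further subsequence along which the maps converge uniformly and in $H^1$ to a minimal surface with varifold $V_{u_\infty}$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] If $\Sigma$ is the disc and $\Gamma$ is real-analytic, the theorem applies to every PP sequence. For other types some restriction is necessary, because two distant coaxial circles bound no connected minimal surface.
\item[(b)] The limit need not minimize area, as every minimal surface gives a constant PP sequence. We make no assertion about the iteration on a fixed triangulation, or about smooth curves violating (B).
\end{itemize}
\end{rem}

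The length of a PP sequence is controlled by the energy that it loses. Running the iteration from a surface of almost least area therefore gives a stability estimate.

\begin{thm}\label{stab}
Assume (B) and $a<a^*$. There are $C>0$ and $\theta\in(0,1/2)$ such that every $w\in\mathcal C$ satisfies
$$\inf_u\dd(V_w,V_u)\leq C\big((A(w)-a)^\theta+(A(w)-a)\big),$$
where the infimum is taken over the minimal surfaces of area $a$.
\end{thm}

The plan of the proof of Theorem \ref{main} is a familiar one: the sequence approaches a compact critical set, a gradient inequality of the type of \L ojasiewicz and Simon \cite{Si} holds near this set, and the inequality makes the steps summable. For descent methods in finite dimensions see Absil, Mahony and Andrews \cite{AMA}. For an alternating minimization modulo a symmetry group, the Hartree--Fock iteration, it was carried out by Levitt \cite{Le} after discretization and by Ashida \cite{As} in function space. The reduction of Plateau's problem to a finite-dimensional analytic problem goes back to B\"ohme and Tomi \cite{BT}.

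The usual gradient inequality does not apply directly here, for two reasons. First, the conformal boundary parametrizations of the iterates are only known to be equicontinuous and bounded in $H^{1/2}$. Second, the energy lost in one step controls the defect $\delta$, which measures the gradient of the energy with a weight that degenerates at branch points. The main new step is Lemma \ref{key}. It shows that a harmonic pair which is uniformly close to a minimal surface lies within $C\delta^{1/2}|\log\delta|$ in $H^1$ of a finite-dimensional family of regular maps, and that the gradient of the energy there obeys the same bound. The logarithm comes from a dyadic decomposition around the boundary branch points, and it is harmless because we may decrease the \L ojasiewicz exponent. Curves which are merely smooth can be admitted because the energy is analytic in the inverse of the boundary parametrization (Lemma \ref{smoothLS}).

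We also mention some related results. Gradient flows which produce minimal surfaces with boundary on a given submanifold are studied by Rupflin, Struwe and Wright \cite{RSW}. De Philippis and Maggi \cite{DM} proved a stability inequality with the sharp exponent for smooth, uniquely minimizing hypersurfaces with positive second variation, allowing competitors of any topology. Theorem \ref{stab} fixes the topological type, but it needs neither uniqueness nor nondegeneracy, and it allows branch points and any codimension. \L ojasiewicz inequalities were used to obtain degenerate stability estimates for the isoperimetric problem by Chodosh, Engelstein and Spolaor \cite{CES}.

Section \ref{decsec} contains the estimates for one step of the iteration, and Section \ref{compsec} the compactness of almost conformal pairs. In Section \ref{fredsec} we construct the finite-dimensional family. The estimate by the conformal defect is proved in Section \ref{keysec}, the \L ojasiewicz inequality in Section \ref{lojsec}, and the two theorems in Section \ref{proofsec}.

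\section{Decrease of the energy along PP sequences}\label{decsec}
For a PP sequence we write $D_k:=D(u_k,g_k)$ and $\delta_k:=\delta(u_k,g_k)$. The aim of this section is the following lemma.

\begin{lem}\label{descent}
There is a constant $C$ depending only on $\Gamma$ such that every PP sequence satisfies
$$D_k-D_{k+1}\geq(1-\lambda)\delta_k,\qquad\dd(V_{u_k},V_{u_{k+1}})\leq CD_0^{1/2}(D_k-D_{k+1})^{1/2}.$$
\end{lem}

We first estimate the effect of a harmonic replacement on the varifold. Related estimates appear in \cite{CM}.

\begin{lem}\label{replace}
The map $u\mapsto V_u$ is continuous from $H^1$ to the metric $\dd$. If $(u,g)$ is a harmonic pair, $w\in\mathcal C$ and $w|_S=u|_S$, then
$$\dd(V_w,V_u)\leq CD(w,g)^{1/2}\big(D(w,g)-D(u,g)\big)^{1/2},$$
where $C$ depends only on $\Gamma$.
\end{lem}

\begin{proof}
If $|f|\leq1$ and $\mathrm{Lip}\,f\leq1$, the function $J\mapsto f(z,J/|J|)|J|$ is $3$-Lipschitz. Hence for any two maps $u$ and $w=u+X$,
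\begin{equation}\label{vardist}
\dd(V_w,V_u)\leq3\int(|\nabla u|+|\nabla w|)|\nabla X|+\frac12\int\min\{2,|X|\}|\nabla u|^2,
\end{equation}
where the norms and integrals refer to $g$. This gives the continuity. Now let $u$ be harmonic. Then $|u|\leq R:=\max_{z\in\Gamma}|z|$ and $\Delta|u|^2=2|\nabla u|^2$. For $X$ smooth with compact support in the interior, integration by parts gives
$$\int|X|^2|\nabla u|^2\leq2R\int|X||\nabla X||\nabla u|.$$
Thus $\int|X|^2|\nabla u|^2\leq4R^2\int|\nabla X|^2$, and by Fatou's lemma this holds for all $X\in H^1_0$. The assertion follows from \eqref{vardist}, the Cauchy--Schwarz inequality and the identity $\frac12\int|\nabla X|^2=D(w,g)-D(u,g)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{descent}]
Since $A(w_k)=V_{w_k}(1)=A(u_k)$, we have
$$D_{k+1}\leq D(w_k,g_{k+1})\leq A(u_k)+\lambda\delta_k=D_k-(1-\lambda)\delta_k.$$
The second inequality of the lemma follows from Lemma \ref{replace} with $w=w_k$ and $(u,g)=(u_{k+1},g_{k+1})$.
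\end{proof}

We also record that PP sequences exist.

\begin{lem}\label{exist}
If $w\in\mathcal C$ is smooth and $g$ is a metric, then $\delta(w,dw\cdot dw+\epsilon g)\to0$ as $\epsilon\downarrow0$. Consequently, for any $\lambda\in(0,1)$, every smooth harmonic pair is the initial pair of a PP sequence.
\end{lem}

\begin{proof}
For $g':=dw\cdot dw+\epsilon g$ we have $|\nabla w|^2_{g'}\leq2$. Hence $D(w,g')\leq\mathrm{vol}_{g'}(\Sigma)$, which tends to $A(w)$. For the second assertion take $w_k=u_k$, with $g_{k+1}=g_k$ if $\delta_k=0$, and with $g_{k+1}=du_k\cdot du_k+\epsilon_kg_k$ for a small $\epsilon_k>0$ otherwise. All $u_k$ are smooth by elliptic regularity.
\end{proof}

\section{Compactness of almost conformal pairs}\label{compsec}
We begin by describing the conformal classes near a given one. Every conformal class on $\Sigma$ contains a metric $g_*$ for which the circles of $S$ have disjoint collars $(\R/2\pi\mathbb Z)\times[0,4t_0]$ with $g_*=dx^2+dt^2$ and $S=\{t=0\}$. We write $\zeta=x+it$ on the collars and fix $\alpha\in(0,1)$. Let
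$$g^s:=g_*+\sum_{j=1}^\nu s_j\beta_j,\qquad s\in\R^\nu\ \text{small},$$
where the $\beta_j$ are smooth symmetric tensors supported in the interior of $\Sigma$.

Consider the smooth map which sends a $C^{2,\alpha}$ diffeomorphism $X$ of $\Sigma$ and a parameter $s$ to the $C^{1,\alpha}$ conformal class of $X^*g^s$. Its derivative with respect to $X$ at $(\mathrm{id},0)$ is the Cauchy--Riemann operator on vector fields tangent to $S$. This is an elliptic boundary problem, whose range is the annihilator of a finite-dimensional space of smooth tensors. We can therefore choose the $\beta_j$ so that the map is a submersion at $(\mathrm{id},0)$, and we decrease $t_0$ so that they vanish on the collars. We call such a family $g^s$ a \emph{slice} at $g_*$. If smooth conformal classes converge to that of $g_*$, they are eventually the classes of $X_k^*g^{s_k}$ with $s_k\to0$ and $X_k\to\mathrm{id}$ in $C^{2,\alpha}$. The $X_k$ are smooth, being conformal maps between smooth metrics.

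\begin{lem}\label{compact}
Let $(u_k,g_k)$ be harmonic pairs with $D(u_k,g_k)\leq\bar a<a^*$ and $\delta(u_k,g_k)\to0$. There are a minimal surface $(u_*,g_*)$ with $A(u_*)\leq\bar a$ and a slice at $g_*$ such that, after passing to a subsequence and to equivalent pairs, $g_k=g^{s_k}$, $s_k\to0$, and $u_k\to u_*$ uniformly and weakly in $H^1$.
\end{lem}

\begin{proof}
We use the classical compactness below the Douglas level: if $D(u_k,g_k)\leq\bar a<a^*$, then after passing to a subsequence and to equivalent pairs, the $g_k$ converge smoothly and the maps $u_k|_S$ are equicontinuous. For the disc this follows from uniformization, the three point normalization and the Courant--Lebesgue lemma \cite{Co}. For the other types it follows from Mumford's theorem, the lower bound for the relative systole and the equicontinuity of the traces, which are proved in \cite[Theorem 3.3 and Sections 5, 6]{FW}; see also \cite{Jo}. For the annulus one uses flat cylinders of circumference $2\pi$ in place of hyperbolic metrics. Their height is bounded below because the two curves are disjoint. It is bounded above because otherwise we could cut along a circle with short image and obtain two discs of total area less than $a^*$.

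By the preceding discussion and the Arzel\`a--Ascoli theorem we may assume that $g_k=g^{s_k}$ with $s_k\to0$, and that $u_k|_S$ converges uniformly. Let $u_*$ be the $g_*$-harmonic extension of the limit. By the maximum principle and elliptic estimates, $u_k\to u_*$ uniformly on $\Sigma$ and smoothly in the interior. The energy bound gives weak convergence in $H^1$, so $u_*\in\mathcal C$ and $D(u_*,g_*)\leq\bar a$. The integrand of $\delta$ is nonnegative, and hence $\delta(u_*,g_*)=0$ by Fatou's lemma.
\end{proof}

\section{Fredholm property of the second variation}\label{fredsec}
From here on we assume (B). In this section and the next we fix a minimal surface $(u_*,g_*)$ and a slice $g^s$. On each circle of $S$ we write $u_*=\gamma(\varphi_*)$. Here $\gamma$ is a periodic arclength parametrization of the corresponding curve, directed so that $\varphi_*'\geq0$; the index of the circle is omitted. If $u\in\mathcal C$ is uniformly close to $u_*$, then $u|_S=\gamma(\varphi)$ with $\varphi$ nondecreasing, and $\varphi-\varphi_*$ is a uniformly small continuous function belonging to $H^{1/2}(S)$.

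Let $H_s$ be the $g^s$-harmonic extension from $S$ to $\Sigma$, and let $\Lambda_s:=-\partial_tH_s|_{t=0}$ be the Dirichlet-to-Neumann operator. For a harmonic $u$ we write $\Lambda_su$ for $\Lambda_s(u|_S)$. The pairing of $L^2(S,dx)$ is denoted by $\langle\cdot,\cdot\rangle$, and the dot denotes the complex bilinear product on $\mathbb C^n$. For $\varphi$ near $\varphi_*$, not necessarily monotone, we put
$$E(\varphi,s):=D(H_s\gamma(\varphi),g^s),\qquad M(\varphi,s):=\gamma'(\varphi)\cdot\Lambda_s\gamma(\varphi).$$
Then $M$ is the gradient of $E$ with respect to $\varphi$. It is smooth from $C^{q,\alpha}\times\R^\nu$ to $C^{q-1,\alpha}$ for all $q\geq1$ and all H\"older exponents.

If $u=H_s\gamma(\varphi)\in H^1$, the function $U:=u_x-iu_t$ is holomorphic in conformal coordinates, and so is the Hopf differential $\Phi:=U\cdot U\,d\zeta^2$. On the collars we identify $\Phi$ with $U\cdot U$. Expansion in a Fourier series shows that
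\begin{equation}\label{bdry}
U(\cdot+it)\to u_x+i\Lambda_su\quad\text{in }H^{-1/2}(S)\text{ as }t\downarrow0.
\end{equation}
For regular $\varphi$ we have
\begin{equation}\label{hopf}
\im\Phi|_S=2\varphi'M(\varphi,s),\qquad|\partial_sE(\varphi,s)|\leq C\norm{\Phi}_{L^\infty(\Sigma)}.
\end{equation}
The inequality holds because $\partial_{s_j}E$ is the integral of $\beta_j$ against a multiple of the trace-free part of $du\cdot du$.

The zeros of $\varphi_*'$ are the boundary branch points of $u_*$. By (B) they lie on circles where $u_*$ is analytic. Hence there are finitely many, each of finite order. We fix an integer $m\geq1$ which bounds these orders. By \eqref{hopf} and conformality,
\begin{equation}\label{critical}
M(\varphi_*,0)=0,\qquad\partial_sE(\varphi_*,0)=0,\qquad|\Lambda_0u_*|=\varphi_*'.
\end{equation}
With $T_*:=\gamma'(\varphi_*)$, the derivative of $M$ with respect to $\varphi$ at $(\varphi_*,0)$ is
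$$L\psi:=T_*\cdot\Lambda_0(T_*\psi)+(\gamma''(\varphi_*)\cdot\Lambda_0u_*)\psi.$$

\begin{lem}\label{family}
Let $q:=4m+6$. The kernel $K$ of $L$ is finite-dimensional and consists of smooth functions. For $y=(\eta,s)$ near $0$ in $K\times\R^\nu$ there are functions $\varphi_y$, depending continuously on $y$ in $C^{q,\alpha}$ and equal to $\varphi_*$ at $y=0$, such that
$$\Pi(\varphi_y-\varphi_*)=\eta,\qquad\mu_y:=M(\varphi_y,s)\in K,$$
where $\Pi$ is the orthogonal projection of $L^2(S)$ onto $K$.
\end{lem}

\begin{proof}
The operator $\Lambda_0$ is a selfadjoint pseudodifferential operator with the same principal symbol as $|\partial_x|$. Since $|T_*|=1$, the same is true of $L$. Thus $L$ is elliptic, and its distributional kernel is finite-dimensional and smooth. For every $j\geq1$ it is a Fredholm operator of index zero from $C^{j,\alpha}$ to $C^{j-1,\alpha}$, with range $K^\perp$. It remains to solve
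$$(1-\Pi)M(\varphi_*+\eta+z,s)=0$$
for $z\in K^\perp\cap C^{q,\alpha}$ by the implicit function theorem.
\end{proof}

We put $u_y:=H_s\gamma(\varphi_y)$, denote its Hopf differential by $\Phi_y$, and set
$$e_y:=\norm{\mu_y}_{L^2(S)}+\norm{\Phi_y}_{L^\infty(\Sigma)}.$$
Since $K$ is finite-dimensional, every $C^j$ norm of $\mu_y$ is bounded by a multiple of $e_y$.

\section{Estimate by the conformal defect}\label{keysec}
In this section $X\lesssim Y$ means $X\leq CY$ with a constant depending only on $\Gamma$, $(u_*,g_*)$ and the slice. We prove the following lemma.

\begin{lem}\label{key}
There is $\epsilon_0\in(0,1/10)$ with the following property. Let $(u,g^s)$ be a harmonic pair with $u|_S=\gamma(\varphi)$, and let $\hat\delta>0$ be such that
$$\norm{\varphi-\varphi_*}_{L^\infty}+|s|\leq\epsilon_0,\qquad\delta(u,g^s)\leq\hat\delta\leq\epsilon_0.$$
Then for $y:=(\Pi(\varphi-\varphi_*),s)$ we have
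$$\norm{u-u_y}_{H^1(\Sigma)}+e_y\lesssim\hat\delta^{1/2}|\log\hat\delta|.$$
\end{lem}

The proof splits $u_x-iu_t$ into a part tangent to $\Gamma$ and a part normal to $\Gamma$. Conformality determines the square of the first from the second. We therefore need to know on which scale the normal part is almost constant, so that a square root can be taken.

Let $T:=\gamma'(\varphi_y)$ on $S$. We extend it to the collars by
$$T(x+it):=\frac{T^\sharp}{(T^\sharp\cdot T^\sharp)^{1/2}},\qquad T^\sharp:=\sum_{j=0}^{2m+1}\frac{(it)^j}{j!}T^{(j)}(x).$$
After decreasing $t_0$ this is well defined for all small $y$. It is bounded in $C^{2m+2}$, and
\begin{equation}\label{almost}
T\cdot T=1,\qquad|\bar\partial T|\lesssim t^{2m+1},
\end{equation}
where $\bar\partial:=\frac12(\partial_x+i\partial_t)$. On the collars we define
$$PX:=X-(X\cdot T)T,\quad F:=\partial_xu_y-i\partial_tu_y,\quad G:=F\cdot T,\quad W:=PF.$$
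Then $\Phi_y=G^2+W\cdot W$. On $S$ the vector $W=iP\Lambda_su_y$ is purely imaginary. We write $B(x,r)$ for the half-disc $\{\zeta:|\zeta-x|<r,\ \im\zeta>0\}$.

\begin{lem}\label{scale}
There is $c_0\in(0,1/4)$ such that for every small $y$ one can find a finite set $Z\subset S$, meeting each circle and with $\#Z\lesssim1$, with the following property. For $\tau\in(0,1)$ and $x\in S$ put
$$\rho(x):=\tau+\dist(x,Z),\qquad\omega(x):=(\tau^2+|W(x)|^2)^{1/2}.$$
Then $\rho(x)^m\lesssim\omega(x)$. The half-disc $B(x,c_0\rho(x))$ lies in $\{t<t_0\}$. On it the principal root $p:=(\tau^2-W\cdot W)^{1/2}$ is well defined, is positive for $t=0$, and satisfies
\begin{equation}\label{pbound}
\omega(x)/2\leq|p|\leq2\omega(x),\qquad|W|\leq2\omega(x),\qquad|\nabla p|\lesssim\omega(x)/\rho(x).
\end{equation}
\end{lem}

\begin{proof}
For $y=0$ we have $|W|=\varphi_*'$ on $S$ by \eqref{critical}. Let $x_0$ be a zero of this function, of order $m_0\leq m$. There is $c>0$ such that for small $r_0$ and $y$ the derivatives along $S$ satisfy
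$$|W^{(m_0)}|\geq c,\qquad(|W|^2)^{(2m_0)}>0\qquad\text{on }[x_0-2r_0,x_0+2r_0].$$
By Rolle's theorem $|W|^2$ has at most $2m_0-1$ critical points in this interval. Let $Z$ consist of all the points $x_0$, these critical points, and one further point of each circle.

Let $|x-x_0|\leq r_0$ and $r:=\dist(x,Z)\leq r_0$. Then $|W|$ is monotone on $[x-r,x+r]$, so $|W|\leq|W(x)|$ on one half of this interval. Taylor's formula and the equivalence of norms on polynomials of degree at most $m$ give
$$\sum_{j=0}^mr^j|W^{(j)}(x)|\leq C|W(x)|+Cr^{m+1},$$
with $C$ independent of $r_0$. The left-hand side is at least $cr^m$. We fix $r_0$ so small that the last term can be absorbed, and obtain
$$r^m+\sum_{j=1}^mr^j|W^{(j)}(x)|\lesssim|W(x)|.$$
At the remaining points of $S$ the same inequality holds, because there $|W|$ is bounded below for small $y$. Since $\rho(x)^j\lesssim r^j+\tau$ for $1\leq j\leq m$, it follows that
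\begin{equation}\label{derW}
\rho(x)^m+\sum_{j=1}^m\rho(x)^j|W^{(j)}(x)|\lesssim\omega(x).
\end{equation}

By \eqref{almost} we have $|\bar\partial W|\lesssim t^{2m+1}$. Hence the Taylor polynomial of degree $m$ of $W$ at the boundary point $x$ is holomorphic, and equals $\sum_{j\leq m}W^{(j)}(x)(\zeta-x)^j/j!$. With \eqref{derW} this gives $|\nabla W|\lesssim\omega(x)/\rho(x)$ on the part of $B(x,\rho(x))$ inside the collar. For small $c_0$ we thus have $|W-W(x)|\leq\omega(x)/10$ on $B(x,c_0\rho(x))$. As $-W(x)\cdot W(x)=|W(x)|^2$, we conclude that
$$|\tau^2-W\cdot W-\omega(x)^2|\leq\omega(x)^2/4$$
there, and the assertions follow.
\end{proof}

The next lemma passes from interior bounds to boundary values.

\begin{lem}\label{trace}
Let $B:=B(0,r)$, let $\Psi\in C^1(B,\mathbb C)$, and suppose that $\Psi(\cdot+it)\to\Psi_0$ in $H^{-1/2}_{\mathrm{loc}}(-r,r)$ as $t\downarrow0$. If $\xi\in H^1(B,\R)$ vanishes outside $B(0,r/2)$, then
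$$|\langle\im\Psi_0,\xi\rangle|\leq C\big(\norm{\im\Psi}_{L^2(B)}+r\norm{\bar\partial\Psi}_{L^2(B)}\big)\norm{\nabla\xi}_{L^2(B)},$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. By the trace theorem and the Poincar\'e inequality there is a real function $z\in H^2(B)$, vanishing outside $B(0,3/4)$, such that $z=0$ and $z_t=\xi$ for $t=0$, and $\norm{z}_{H^2}\leq C\norm{\nabla\xi}_{L^2}$. Put $\partial:=\frac12(\partial_x-i\partial_t)$. If $\Psi$ is $C^1$ up to $t=0$, integration of $\bar\partial(\Psi\,\partial z)$ over $B$ gives
$$\int_{-1}^1\Psi\xi\,dx=-\int_B(\Psi\Delta z+4\,\bar\partial\Psi\,\partial z)\,dxdt.$$
The imaginary part of this identity yields the estimate. In general we apply it to $\Psi(\cdot+it)$ and let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We use the notation
$$\psi:=\varphi-\varphi_y,\quad v:=u-u_y,\quad h:=v_x-iv_t,\quad\epsilon:=\norm{\psi}_{L^\infty},\quad d:=\norm{v}_{H^1(\Sigma)}.$$
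By the choice of $y$ we have $\psi\perp K$, and $\epsilon$ is small if $\epsilon_0$ is small. In Steps 1--4 we show that
\begin{equation}\label{garding}
d\lesssim\hat\delta^{1/2}|\log\hat\delta|+\norm{v}_{L^4(\Sigma)}+e_y.
\end{equation}
For this we may assume $\epsilon>0$. We put $\Omega:=\{0<t<t_0\}$.

\noindent\textbf{Step 1.} We begin with the boundary values of $v$. On $S$ we have $v=T\psi+R$, where
$$R:=\gamma(\varphi_y+\psi)-\gamma(\varphi_y)-\gamma'(\varphi_y)\psi.$$
Taylor's formula gives $|R|\lesssim\psi^2$ and
$$|R(x)-R(x')|\lesssim\epsilon|\psi(x)-\psi(x')|+\epsilon|\psi(x)||x-x'|.$$
Thus $\norm{R}_{H^{1/2}}\lesssim\epsilon\norm{\psi}_{H^{1/2}}$. Since $\psi=T\cdot(v-R)$, for small $\epsilon$ we obtain
\begin{equation}\label{Rbound}
\norm{\psi}_{H^{1/2}}\lesssim d,\qquad\norm{R}_{H^{1/2}}\lesssim\epsilon d.
\end{equation}
The function $\varphi$ is nondecreasing and $\varphi_y$ is uniformly Lipschitz. Hence $|\psi|\geq\epsilon/2$ on an interval of length comparable to $\epsilon$, and so $\epsilon^2\lesssim\norm{\psi}_{L^1}\lesssim d$. We choose
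$$\tau:=\max\{\epsilon^3,\hat\delta\},\qquad\ell:=|\log\tau|.$$
These numbers satisfy
\begin{equation}\label{tau}
\tau\lesssim\epsilon d+\hat\delta^{1/2},\qquad\ell\leq\min\{3|\log\epsilon|,|\log\hat\delta|\}.
\end{equation}

\noindent\textbf{Step 2.} Next we estimate the normal part $Ph$. Let $\chi(t)$ be a cutoff function equal to $1$ for $t\leq t_0$ and to $0$ for $t\geq2t_0$. The map $\chi Pv$ has boundary values $PR$. We write $\chi Pv=Y_1+Y_2$ with $Y_1:=H_s(PR)$, so that $\norm{Y_1}_{H^1}\lesssim\epsilon d$ by \eqref{Rbound}. Since $v$ is harmonic, the map $Y_2\in H^1_0$ satisfies
$$\Delta Y_2=2\,\mathrm{div}\big((\nabla(\chi P))v\big)-(\Delta(\chi P))v.$$
The $L^4$ estimate for the Dirichlet problem gives $\norm{\nabla Y_2}_{L^4}\lesssim\norm{v}_{L^4}$. On $\Omega$ we have
$$|Ph|\lesssim|\nabla Y_1|+|\nabla Y_2|+|v|.$$
Moreover $t|h(\zeta)|$ is bounded by a multiple of the mean of $|v|$ over the disc of radius $t/2$ about $\zeta$. The maximal inequality gives $\norm{th}_{L^4(\Omega)}\lesssim\norm{v}_{L^4}$.

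Let $U:=F+h=u_x-iu_t$, $\Phi:=U\cdot U$ and $\sigma:=|\Phi|/|U|$, with $\sigma=0$ where $U=0$. The integrand of $\delta(u,g^s)$ is
$$\tfrac12|U|^2-\tfrac12\big(|U|^4-|\Phi|^2\big)^{1/2}\geq\sigma^2/4,$$
and hence $\norm{\sigma}_{L^2(\Omega)}\leq2\hat\delta^{1/2}$. We collect the error terms in the functions
$$b_1:=\sigma+|\nabla Y_1|+\tau,\qquad b_2:=|\nabla Y_2|+|v|+t|h|+e_y.$$
By the above estimates and \eqref{tau},
\begin{equation}\label{errors}
\norm{b_1}_{L^2(\Omega)}\lesssim\hat\delta^{1/2}+\epsilon d,\qquad\norm{b_2}_{L^4(\Omega)}\lesssim\norm{v}_{L^4}+e_y.
\end{equation}

\noindent\textbf{Step 3.} We turn to the tangential part $f:=U\cdot T=G+h\cdot T$. Fix $x\in S$ and write $\omega=\omega(x)$. We claim that on the half-disc $B(x,c_0\rho(x))$ of Lemma \ref{scale},
\begin{equation}\label{pointwise}
|\im(f/p)|+|\bar\partial(f/p)|\lesssim(b_1+b_2)/\omega.
\end{equation}
From $U=fT+W+Ph$ and $T\cdot PX=0$ we obtain
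$$f^2-p^2=\Phi-2W\cdot Ph-Ph\cdot Ph-\tau^2.$$
Put $\kappa:=\sigma+|Ph|+\tau$. Since $|\Phi|=\sigma|U|$ and $|W|\lesssim|p|$, it follows that
$$|f-p||f+p|\lesssim\kappa(|f|+|p|)+\kappa^2.$$
The larger factor on the left is at least $(|f|+|p|)/2$. Thus, if $|f|+|p|\geq\kappa$, the smaller factor is $\lesssim\kappa$. This is also true if $|f|+|p|<\kappa$. Therefore $f/p$ is within $C\kappa/\omega$ of $1$ or of $-1$. In both cases $|\im(f/p)|\lesssim\kappa/\omega$, and $\kappa\lesssim b_1+b_2$ by Step 2.

For the second term in \eqref{pointwise} we use $p^2=\tau^2+G^2-\Phi_y$. As $\Phi_y$ and $h$ are holomorphic, $p\,\bar\partial p=G\,\bar\partial G$ and
$$\bar\partial(f/p)=\frac{h\cdot\bar\partial T}{p}+\frac{\bar\partial G}{p^3}\big(\tau^2-\Phi_y-G\,h\cdot T\big).$$
Here $|\bar\partial T|\lesssim t$. Moreover, by \eqref{almost} and Lemma \ref{scale},
$$|\bar\partial G|=|F\cdot\bar\partial T|\lesssim t\rho(x)^{2m}\lesssim t\omega^2.$$
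Hence $|\bar\partial(f/p)|\lesssim(t|h|+\tau+e_y)/\omega$, which proves \eqref{pointwise}.

\noindent\textbf{Step 4.} We now sum over a Whitney covering. Choose a maximal set of points $x_i\in S$ such that the intervals with centers $x_i$ and radii $c_0\rho_i/16$ are disjoint, where $\rho_i:=\rho(x_i)$. Since $\rho$ is $1$-Lipschitz, the concentric intervals of radii $c_0\rho_i/4$ cover $S$, and the half-discs $B_i:=B(x_i,c_0\rho_i)$ have bounded overlap. For $r>0$, the disjoint intervals with $r\leq\rho_i\leq2r$ lie within distance $3r$ of $Z$, so their number is $\lesssim1$. As $\tau\leq\rho_i\leq1+\pi$, this gives
\begin{equation}\label{count}
\sum_i(1+|\log\rho_i|)\lesssim\ell^2,\qquad\sum_i\rho_i^{1/2}(1+|\log\rho_i|)^{1/2}\lesssim1.
\end{equation}
Take smooth functions $0\leq\chi_i\leq1$, vanishing for $|\zeta-x_i|\geq c_0\rho_i/2$, such that $|\nabla\chi_i|\lesssim\rho_i^{-1}$ and $\sum_i\chi_i=1$ on $S$.

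Let $\tilde\psi:=H_s\psi$, so that $\norm{\tilde\psi}_{H^1}\lesssim d$. We use H\"older's inequality and the Sobolev inequality $\norm{\tilde\psi}_{L^j}\lesssim j^{1/2}\norm{\tilde\psi}_{H^1}$ with the exponent $j=2+|\log\rho_i|$ to get
\begin{equation}\label{moser}
\rho_i^{-1}\norm{\tilde\psi}_{L^2(B_i)}\lesssim(1+|\log\rho_i|)^{1/2}d.
\end{equation}
On $S$ the function $p$ is real, and $\im f=T\cdot\Lambda_su$ by \eqref{bdry}. We apply Lemma \ref{trace} on each $B_i$ with $\Psi=f/p$ and $\xi=(\mathrm{Re}\,p)\chi_i\tilde\psi$. By \eqref{pbound} and \eqref{pointwise} the factors $\omega(x_i)$ cancel, and we find
$$|\langle T\cdot\Lambda_su,\psi\rangle|\lesssim\sum_i\norm{b_1+b_2}_{L^2(B_i)}\big(\norm{\nabla\tilde\psi}_{L^2(B_i)}+\rho_i^{-1}\norm{\tilde\psi}_{L^2(B_i)}\big).$$
For the products of $b_2$ with $\rho_i^{-1}\tilde\psi$ we use $\norm{b_2}_{L^2(B_i)}\lesssim\rho_i^{1/2}\norm{b_2}_{L^4(\Omega)}$. For all other products we use the Cauchy--Schwarz inequality in $i$ and the bounded overlap. In view of \eqref{count} and \eqref{moser} the result is
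$$|\langle T\cdot\Lambda_su,\psi\rangle|\lesssim\big(\ell\norm{b_1}_{L^2(\Omega)}+\norm{b_2}_{L^4(\Omega)}\big)d.$$
On the other hand $T\cdot\Lambda_su_y=\mu_y$ is orthogonal to $\psi$. Hence by \eqref{Rbound},
$$\langle T\cdot\Lambda_su,\psi\rangle=\langle\Lambda_sv,v-R\rangle\geq\int_\Sigma|\nabla v|_{g^s}^2\,d\mathrm{vol}_{g^s}-C\epsilon d^2.$$
Together with \eqref{tau} and \eqref{errors} this yields
$$d^2\lesssim\epsilon|\log\epsilon|\,d^2+\big(\hat\delta^{1/2}|\log\hat\delta|+\norm{v}_{L^4}+e_y\big)d.$$
For small $\epsilon_0$ the first term on the right is absorbed, and \eqref{garding} follows.

\noindent\textbf{Step 5.} It remains to remove the last two terms of \eqref{garding} and to bound $e_y$. If the lemma were false, there would be a sequence of pairs as in its statement, with $\epsilon_0\to0$, such that
$$N:=d+e_y>0,\qquad\hat\delta^{1/2}|\log\hat\delta|/N\to0.$$
We suppress the index of the sequence. Along it $y\to0$ and $\epsilon\to0$. Passing to a subsequence, we may assume that $\psi/N\to\hat\psi$ weakly in $H^{1/2}$, with $\hat\psi\perp K$, and that $\mu_y/N\to\hat\mu\in K$. By \eqref{Rbound}, $v/N$ converges to $\hat v:=H_0(T_*\hat\psi)$ weakly in $H^1$, strongly in $L^4$, and smoothly in the interior.

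The holomorphic differentials $\Phi_y/N$ are bounded by $1$, and by \eqref{hopf} their imaginary parts on $S$ are bounded in $C^1$. By Privalov's theorem near $S$ and by interior estimates elsewhere, they are equicontinuous on $\Sigma$. We may thus assume that they converge uniformly to a $g_*$-holomorphic differential $\hat\Phi$.

We divide the identity $\Phi=\Phi_y+2F\cdot h+h\cdot h$ by $N$. On compact subsets of $\Omega$ the function $U$ is bounded, so $|\Phi|/N=\sigma|U|/N\to0$ in $L^2$. On the same sets $h=O(\epsilon)$ and $h=O(N)$, so $h\cdot h/N\to0$. Therefore
\begin{equation}\label{limit}
\hat\Phi+2(\partial_xu_*-i\partial_tu_*)\cdot(\hat v_x-i\hat v_t)=0\quad\text{in }\Omega.
\end{equation}
We take the imaginary part of the boundary values. By \eqref{bdry}, \eqref{hopf} and $T_*\cdot\Lambda_0u_*=0$ we get
$$0=\varphi_*'\hat\mu+\varphi_*'T_*\cdot\Lambda_0(T_*\hat\psi)+\Lambda_0u_*\cdot(T_*\hat\psi)'=\varphi_*'(\hat\mu+L\hat\psi).$$
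Thus $\hat\mu+L\hat\psi$ belongs to $H^{-1/2}(S)$ and is supported in a finite set. No nonzero combination of Dirac masses and their derivatives lies in $H^{-1/2}(S)$, so $\hat\mu+L\hat\psi=0$. Since $\hat\mu\in K$ is orthogonal to the range of $L$, we obtain $\hat\mu=0$. Then $\hat\psi\in K\cap K^\perp$, so that $\hat\psi=0$ and $\hat v=0$. By \eqref{limit}, $\hat\Phi$ vanishes on $\Omega$ and hence on $\Sigma$.

We have shown that $(\norm{v}_{L^4}+e_y)/N\to0$. Now \eqref{garding} gives $d/N\to0$, which contradicts $N=d+e_y$.
\end{proof}

\section{\L ojasiewicz inequality}\label{lojsec}
The inequality used in the proofs of the main theorems is the following.

\begin{lem}\label{loj}
Let $\bar a<a^*$, and let $\mathcal A$ be the set of those areas of minimal surfaces which do not exceed $\bar a$. Then $\mathcal A$ is finite. There are $C,\delta_*>0$ and $\theta\in(0,1/2)$ such that
$$\dist(D(u,g),\mathcal A)^{1-\theta}\leq C\delta(u,g)^{1/2}$$
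for every harmonic pair with $D(u,g)\leq\bar a$ and $\delta(u,g)\leq\delta_*$.
\end{lem}

For the proof we need an abstract form of Simon's inequality.

\begin{lem}[{\cite[Theorem 2]{FM}}]\label{abstract}
Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of real Banach spaces such that the resulting pairing satisfies $\langle z,z\rangle\neq0$ for $0\neq z\in\mathcal X$. Let $\mathcal E$ be a $C^2$ function near $0\in\mathcal X$ whose derivative is given by a real-analytic map $\mathcal M$ with values in $\tilde{\mathcal X}$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0):\mathcal X\to\tilde{\mathcal X}$ is Fredholm of index zero. Then there are $C>0$ and $\theta_0\in(0,1/2]$ such that
$$|\mathcal E(z)-\mathcal E(0)|^{1-\theta_0}\leq C\norm{\mathcal M(z)}_{\tilde{\mathcal X}}$$
for all $z$ near $0$.
\end{lem}

We apply it to the family constructed in Section \ref{fredsec}.

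\begin{lem}\label{smoothLS}
In the setting of Section \ref{fredsec} there are $C>0$ and $\theta_0\in(0,1/2]$ such that $|E(\varphi_y,s)-A(u_*)|^{1-\theta_0}\leq Ce_y$ for all small $y=(\eta,s)$.
\end{lem}

\begin{proof}
Let $S_1$ be the union of the circles mapped to real-analytic curves, and let $S_2:=S\setminus S_1$. By (B) we have $\varphi_*'>0$ on $S_2$. For small $\xi\in C^{2,\alpha}(S)$ we put
$$\varphi[\xi]:=\varphi_*+\xi\ \text{ on }S_1,\qquad\varphi[\xi]:=\varphi_*\circ(\mathrm{id}-\xi)^{-1}\ \text{ on }S_2,$$
and $\mathcal E(\xi,s):=E(\varphi[\xi],s)$.

With the cutoff function $\chi$ of Section \ref{keysec}, let $X_\xi$ be the diffeomorphism of $\Sigma$ which equals $(x,t)\mapsto(x-\chi(t)\xi(x),t)$ on the collars of $S_2$ and the identity elsewhere. The map $\hat u:=(H_s\gamma(\varphi[\xi]))\circ X_\xi$ is harmonic for the metric $X_\xi^*g^s$. This metric depends polynomially on $(\xi,s)$ in $C^{1,\alpha}$, because $g^s$ is Euclidean on the collars. The boundary values of $\hat u$ are $\gamma(\varphi_*+\xi)$ on $S_1$ and the fixed function $\gamma(\varphi_*)$ on $S_2$, so they are analytic in $\xi$. By Schauder theory and the analyticity of operator inversion, $\hat u\in C^{2,\alpha}(\Sigma)$ is analytic in $(\xi,s)$. So is $\mathcal E=D(\hat u,X_\xi^*g^s)$.

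Let $\varrho:=1$ on $S_1$ and $\varrho:=\varphi_*'$ on $S_2$. The map $\xi\mapsto\varphi[\xi]$ is $C^1$ with values in $C^{1,\alpha/2}$. The chain rule and a change of variables on $S_2$ show that the gradient of $\mathcal E$ with respect to $\xi$ is
$$\mathcal M_1(\xi,s):=\varrho\,\big(M(\varphi[\xi],s)\circ X_\xi\big).$$
It equals $-\gamma'(\varphi_*+\xi)\cdot\hat u_t$ on $S_1$ and $-\varphi_*'T_*\cdot\hat u_t$ on $S_2$. Hence $\mathcal M:=(\mathcal M_1,\partial_s\mathcal E)$ is analytic near $0$ as a map from $\mathcal X:=C^{2,\alpha}(S)\times\R^\nu$ to $\tilde{\mathcal X}:=C^{1,\alpha}(S)\times\R^\nu$. By \eqref{critical} we have $\mathcal M(0)=0$, and the derivative of $\mathcal M_1$ with respect to $\xi$ at $0$ is $\xi\mapsto\varrho L(\varrho\xi)$. Since $\varrho$ is smooth and positive, $\mathcal M'(0)$ is Fredholm of index zero. Thus Lemma \ref{abstract} applies, with the pairing of $L^2(S)\times\R^\nu$.

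Finally $\varphi_y=\varphi[\xi_y]$, where $\xi_y:=\varphi_y-\varphi_*$ on $S_1$ and $\xi_y:=\mathrm{id}-\varphi_y^{-1}\circ\varphi_*$ on $S_2$. We have $\xi_y\to0$ in $C^3$ as $y\to0$. By \eqref{hopf} and the formula for $\mathcal M_1$ we have $\norm{\mathcal M(\xi_y,s)}_{\tilde{\mathcal X}}\leq Ce_y$. Since $\mathcal E(0)=A(u_*)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loj}]
\noindent\textbf{Step 1.} We first prove a local inequality. Let $(u,g^s)$ be as in Lemma \ref{key}, with $\epsilon_0$ so small that Lemma \ref{smoothLS} applies to $y$. With the notation of Section \ref{keysec},
$$D(u,g^s)-E(\varphi_y,s)=\langle\mu_y,\psi\rangle+\langle\Lambda_su_y,R\rangle+\tfrac12\langle\Lambda_sv,v\rangle.$$
The first term on the right vanishes, and the other two are $O(d^2)$ by $|R|\lesssim\psi^2$ and \eqref{Rbound}. Since $1/(1-\theta_0)\leq2$, Lemmas \ref{key} and \ref{smoothLS} give
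$$|D(u,g^s)-A(u_*)|\leq C\big(\hat\delta^{1/2}|\log\hat\delta|\big)^{1/(1-\theta_0)}\leq C'\big(\hat\delta^{1/2}\big)^{1/(1-\theta_1)},$$
where $\theta_1:=\theta_0/2$. Letting $\hat\delta$ decrease to $\delta(u,g^s)$, we obtain
\begin{equation}\label{local}
|D(u,g^s)-A(u_*)|^{1-\theta_1}\leq C\delta(u,g^s)^{1/2}.
\end{equation}

\noindent\textbf{Step 2.} Suppose that there is a sequence of minimal surfaces with distinct areas in $\mathcal A$. Equivalent pairs have the same $D$ and $\delta$. Thus by Lemma \ref{compact}, \eqref{local} applies to all members of a subsequence, with one and the same $u_*$. They all have area $A(u_*)$, which is a contradiction. Hence $\mathcal A$ is finite.

If the asserted inequality failed for all choices of the constants, there would be harmonic pairs with $D(u_k,g_k)\leq\bar a$, $\delta(u_k,g_k)\leq1/k$ and
$$\dist(D(u_k,g_k),\mathcal A)^{1-1/k}>k\,\delta(u_k,g_k)^{1/2}.$$
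By Lemma \ref{compact}, \eqref{local} again holds along a subsequence, with $A(u_*)\in\mathcal A$. In particular the distance on the left is eventually less than $1$. The two inequalities are then incompatible as soon as $1/k\leq\theta_1$ and $k\geq C$.
\end{proof}

\section{Proof of the main theorems}\label{proofsec}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A$, $\delta_*$ and $\theta$ be given by Lemma \ref{loj}.

\noindent\textbf{Step 1.} By Lemma \ref{descent}, $D_k$ decreases to a limit $D_\infty$ and $\delta_k\to0$. Lemma \ref{loj} shows that $D_\infty\in\mathcal A$. Put $r_k:=D_k-D_\infty$. Since $\mathcal A$ is finite, there is $k_0$ such that
\begin{equation}\label{k0}
\delta_k\leq\delta_*,\qquad\dist(D_k,\mathcal A)=r_k\qquad\text{for }k\geq k_0.
\end{equation}
For these $k$, Lemmas \ref{descent} and \ref{loj} give
\begin{equation}\label{rec}
r_k^{2-2\theta}\leq C(r_k-r_{k+1}).
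\end{equation}
Here and in the rest of this step the constants depend only on $\Sigma$, $\Gamma$, $\bar a$ and $\lambda$. If $r_k>0$, then by Lemma \ref{descent}, \eqref{rec} and the concavity of $r^\theta$,
$$\dd(V_{u_k},V_{u_{k+1}})\leq C(r_k-r_{k+1})^{1/2}\leq C'\,\frac{r_k-r_{k+1}}{r_k^{1-\theta}}\leq\frac{C'}{\theta}(r_k^\theta-r_{k+1}^\theta).$$
If $r_k=0$, the first and the last expression both vanish. Summation gives
\begin{equation}\label{length}
\sum_{j\geq k}\dd(V_{u_j},V_{u_{j+1}})\leq Cr_k^\theta,\qquad k\geq k_0.
\end{equation}
As long as $r_{k+1}>0$, \eqref{rec} also implies
$$r_{k+1}^{2\theta-1}-r_k^{2\theta-1}\geq(1-2\theta)r_k^{2\theta-2}(r_k-r_{k+1})\geq(1-2\theta)/C.$$
Hence $r_k=O(k^{-1/(1-2\theta)})$.

\noindent\textbf{Step 2.} We apply Lemma \ref{compact} to an arbitrary subsequence. Along a further subsequence of equivalent pairs, $u_k$ converges uniformly and weakly in $H^1$ to a minimal surface $u_*$. By \eqref{local} the energies converge to $D(u_*,g_*)$. Since the metrics converge as well, the convergence is strong in $H^1$. Equivalent pairs have the same varifold, so Lemma \ref{replace} gives $V_{u_k}\to V_{u_*}$ along this subsequence.

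By \eqref{length} the varifolds $V_{u_k}$ form a Cauchy sequence. Thus all such limits have the same varifold, and the whole sequence converges to it. Let $(u_\infty,g_\infty)$ be one of these limits. We have proved (3), and (1) follows from Step 1.

Finally, the interior branch points of a minimal surface are isolated. Its image is therefore the support of the projection of its varifold to $\R^n$. Consequently all the uniform limits in (3) have the image $u_\infty(\Sigma)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
It suffices to consider smooth $w$. Indeed, write $w|_S=\gamma(\varphi)$ with $\varphi$ monotone, and let $H$ be the harmonic extension for a fixed metric. The mollifications $\varphi_j$ of $\varphi$ are monotone, and $\gamma(\varphi_j)\to\gamma(\varphi)$ in $H^{1/2}$. We add to $H\gamma(\varphi_j)$ smooth approximations of $w-H\gamma(\varphi)\in H^1_0$ with compact support in the interior. This gives smooth maps in $\mathcal C$ converging to $w$ in $H^1$, and both sides of the asserted inequality pass to the limit by Lemma \ref{replace}.

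Fix $\bar a\in(a,a^*)$, and let $\mathcal A$, $\delta_*$ and $\theta$ be as in Lemma \ref{loj}. Let $w$ be smooth and $A(w)-a<r\leq\bar a-a$. By Lemma \ref{exist} there is a metric $g_0$ with $D(w,g_0)\leq a+r$. Let $u_0$ be the $g_0$-harmonic extension of $w|_S$, and continue $(u_0,g_0)$ to a PP sequence with $\lambda=1/2$. By Theorem \ref{main} it converges to a minimal surface $u_\infty$ with area in $[a,a+r]$. Such a $w$ exists for every small $r>0$, and $\mathcal A$ is finite. Hence $a\in\mathcal A$.

Choose $0<r_*\leq\min\{1,\delta_*,\bar a-a\}$ such that $\mathcal A\cap(a,a+2r_*]=\emptyset$. If $r\leq r_*$, the above sequence satisfies $A(u_\infty)=a$ and $\delta_k\leq D_k-a\leq r$ for all $k$. Thus \eqref{k0} holds with $k_0=0$. By Lemma \ref{replace} and \eqref{length},
$$\dd(V_w,V_{u_\infty})\leq\dd(V_w,V_{u_0})+\dd(V_{u_0},V_{u_\infty})\leq C(r^{1/2}+r^\theta)\leq2Cr^\theta,$$
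with $C$ independent of $w$ and $r$. Letting $r$ decrease to $A(w)-a$, we obtain the assertion when $A(w)-a<r_*$. In the remaining case any minimal surface $u$ of area $a$ satisfies
$$\dd(V_w,V_u)\leq A(w)+a\leq(1+2a/r_*)(A(w)-a),$$
and the theorem follows.
\end{proof}

\end{document}
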